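# Sharp inequalities between the rank correlations of Kendall, Spearman and Chatterjee, and the last Hutchinson–Lai inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\theta>0$ solve $\theta\tanh\theta=1$, and put $K=\frac34(1+\theta^2)=1.8294\ldots$ We prove that every bivariate copula satisfies
$$\rho^2+(3\tau-2\rho)^2\le 2\xi,\qquad \tau^2\le\tfrac{10}{9}\xi,\qquad 1-\xi\le K(1-|\tau|),$$
and that every stochastically increasing copula satisfies $\rho\le\min\{K\tau,\ 1-\frac9{10}(1-\tau)^2\}$. All constants are optimal. The last bound is the sharp replacement, under positive regression dependence, for the upper bound conjectured by Hutchinson and Lai in 1990. We also disprove $\rho\le2\tau-\tau^2$, the remaining part of their conjecture, under its original hypothesis. A duality shows that the $(\xi,\tau)$-region of all copulas and the $(\tau,\rho)$-region of stochastically increasing copulas are described by the same function.

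## 1. Introduction

Let $(U,V)$ have copula $C$, let $(U',V')$ be an independent copy, and put $h(u,v)=P(V\le v\mid U=u)$. Spearman's rho, Kendall's tau and Chatterjee's xi [8, 10] are
$$\rho=12\iint (C(u,v)-uv)\,du\,dv=12E[UV]-3,$$
$$\tau=E[\operatorname{sgn}(U'-U)\operatorname{sgn}(V'-V)]=4E[C(U,V)]-1,$$
$$\xi=6\iint (h(u,v)-v)^2\,du\,dv=6\iint h^2-2 .$$

The copula is *stochastically increasing* (SI) if $h$ has a version that is nonincreasing in $u$. Equivalently, $C$ is concave in $u$. It is *mutually SI* if its transpose is also SI. We write $\Pi(u,v)=uv$ and $M(u,v)=\min\{u,v\}$.

### Known results

The study of which values two rank correlations can take together goes back to Daniels [9] and Durbin and Stuart [11]. The exact $(\tau,\rho)$-region was found in [18], and the exact $(\xi,\rho)$-region in [1]. For coefficients that are affine in the copula, the question is an optimal transport problem. It was solved in this way for Blest's coefficient by Rockel [17], which is the starting point of this paper, and for other pairs in [2, 3].

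Kendall's tau is neither convex nor concave in the copula, so these methods do not apply to it. Two basic problems have remained open.

**Chatterjee's xi versus Kendall's tau.** Rockel [16] proved $\xi\le\tau$ for SI copulas. In the other direction, [1] and [7] together bound $|\tau|$ by the largest value of $\rho$ compatible with $\xi$. That bound behaves like $\sqrt{2\xi}$ as $\xi\to0$, and like $1-\frac12(1-\xi)^2$ as $\xi\to1$. To my knowledge, no sharp upper bound for $\tau$ in terms of $\xi$ was known.

**Rho versus tau under positive dependence.** Hutchinson and Lai [12] conjectured that mutually SI copulas satisfy
$$-1+\sqrt{1+3\tau}\ \le\ \rho\ \le\ \min\{\tfrac32\tau,\ 1-(1-\tau)^2\}.\tag{HL}$$
The lower bound was disproved in [14], and a counterexample to $\rho\le\frac32\tau$ appears in [15]; see [13] for this history. To my knowledge, the third inequality was undecided.

The general bounds available for SI copulas were these:

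- $\tau\le\rho$, due to Capéraà and Genest [7];
- $\rho\le3\tau$ [15, §5.2];
- the bounds valid for all copulas [9, 11, 18], which near $\tau=1$ are asymptotic to $1-\rho\ge\frac12(1-\tau)^2$.

### New results

Let $\theta=1.19967\ldots$ be the positive root of $\theta\tanh\theta=1$, and put
$$K=\tfrac34(1+\theta^2)=1.82942\ldots,\qquad t_*=\tfrac14(1-\theta^{-2})=0.07629\ldots$$

**Theorem A.** *Every copula satisfies*
$$\rho^2+(3\tau-2\rho)^2\le2\xi.\tag{1}$$
*For all real $\alpha,\beta$, the constant in the resulting bound $(\alpha\rho+\beta(3\tau-2\rho))^2\le2(\alpha^2+\beta^2)\,\xi$ is optimal. Moreover,*
$$\tau^2\le\tfrac{10}9\,\xi\qquad\text{and}\qquad 1-\xi\le K(1-|\tau|).\tag{2}$$
*Both constants are optimal. Equality in the second bound is attained for every value $|\tau|\ge1-t_*$.*

**Theorem B.** *Every SI copula satisfies*
$$\rho\le K\tau\qquad\text{and}\qquad\rho\le1-\tfrac9{10}(1-\tau)^2.\tag{3}$$
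*Both constants are optimal among SI copulas. Equality in the first bound is attained for every $\tau\in[0,t_*]$.*

**Theorem C.** *There is an absolutely continuous, exchangeable, mutually SI copula with $\rho>1-(1-\tau)^2$. Thus all three inequalities in (HL) are false.*

The next theorem shows that the two problems above are equivalent.

**Theorem D.** *There is a nondecreasing function $m:[0,1]\to[0,1]$ such that*
$$\{(\xi(C),\tau(C)):C\text{ a copula}\}=\{(x,t):|t|\le1,\ m(|t|)\le x\le1\},$$
$$\{(\tau(C),\rho(C)):C\text{ SI}\}=\{(t,r):0\le t\le1,\ t\le r\le1-m(1-t)\}.$$
*With $m_0(t)=\max\{\frac9{10}t^2,\ 1-K(1-t)\}$, it satisfies:*

1. *$m(t)=m_0(t)$ for $1-t_*\le t\le1$;*
2. *$m(t)=m_0(t)+O(t^3)$ as $t\to0$;*
3. *$m_0(t)\le m(t)\le m_0(t)+0.035$ for all $t$.*

We do not determine $m$ exactly on $(0,1-t_*)$. The bounds (3) hold for mutually SI copulas, but we do not claim that they are optimal in that smaller class.

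Inequality (1) is Bessel's inequality in a suitable Hilbert space. The constant $K$ comes from a triangle inequality for stochastically ordered distributions, integrated against an explicit weight on triples of points. That weight plays the role that Kantorovich potentials play in [17].

Besides $\tau\le\rho$ for SI copulas, we use only these standard facts [15]:

- $\tau$ and $\rho$ are continuous under uniform convergence and nondecreasing in the pointwise order of copulas.
- The SI copulas form a compact convex set, and each satisfies $\Pi\le C\le M$.

## 2. Duality

Let $Q(u,z)=\inf\{v:h(u,v)\ge z\}$ be the conditional quantile function. We realize $C$ as the law of $(U,V)$, where
$$V=Q(U,Z),\qquad U,Z\text{ independent and uniform on }(0,1).$$
The function $Q$ is nondecreasing in $z$. If $C$ is SI, it is also nondecreasing in $u$.

Let $C^\sharp$ be the copula of $(Z,V)$. This map is not new. Up to transposition, it is the upper product of $C$ with $\Pi$ in the sense of Ansari and Rüschendorf [4], and I recall that Ansari has observed that it is an involution on SI copulas. We need its action on the three coefficients.

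**Lemma 1.** *For every copula $C$, the copula $C^\sharp$ is SI, and*
$$\rho(C^\sharp)=1-\xi(C),\qquad \tau(C^\sharp)\le1-|\tau(C)|.$$
*If $C$ is SI, then also $\tau(C^\sharp)=1-\tau(C)$ and $\xi(C^\sharp)=1-\rho(C)$.*

*Proof.* The probability $P(V\le v\mid Z=z)=P(Q(U,z)\le v)$ is nonincreasing in $z$, so $C^\sharp$ is SI.

The set $\{z:Q(u,z)\le v\}$ is an initial interval of length $h(u,v)$. Hence
$$E[Z\mathbf 1\{V\le v\}]=\tfrac12\int_0^1h(u,v)^2\,du.$$
Integrating over $v$ gives $E[Z(1-V)]=(\xi(C)+2)/12$. Therefore $\rho(C^\sharp)=12E[ZV]-3=1-\xi(C)$. If $C$ is SI, the same argument with $U$ and $Z$ exchanged gives $\rho(C)=1-\xi(C^\sharp)$.

Next,
$$\tau(C^\sharp)\pm\tau(C)=E\big[\operatorname{sgn}(V'-V)\,\{\operatorname{sgn}(Z'-Z)\pm\operatorname{sgn}(U'-U)\}\big].$$
The expression in braces has absolute value $2$ with probability $\frac12$ and vanishes otherwise. So the expectation is at most $1$.

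Now let $C$ be SI and take the plus sign. When the expression in braces is nonzero, $V'-V$ almost surely has the same sign, because $Q$ is monotone in both variables and $P(V=V')=0$. So the expectation equals $1$. ∎

## 3. The quadratic inequality

### Proof of (1)

In $L^2[0,1]$ define
$$\eta_v(x)=h(x,v)-v,\qquad g_u(x)=\mathbf 1\{x\le u\}-u,\qquad \ell(x)=\tfrac12-x,\qquad \sigma_u=g_u-\ell .$$
We have $Eg_U=\ell$, $\ \|\ell\|^2=\frac1{12}$, and $E\|g_U\|^2=E[U(1-U)]=\frac16$. It follows that
$$E\langle\sigma_U,\ell\rangle=0,\qquad E\|\sigma_U\|^2=\|\ell\|^2=\tfrac1{12}.\tag{4}$$

Since $\int_0^1\eta_v=0$, we have $\langle\eta_v,g_u\rangle=C(u,v)-uv$. Integrating this identity over the unit square gives $E\langle\eta_V,\ell\rangle=\rho/12$. Integrating it against the law of $(U,V)$ gives
$$E\langle\eta_V,g_U\rangle=\frac{\tau+1}4-\frac{\rho+3}{12}=\frac{3\tau-\rho}{12}.$$
Therefore
$$\xi=6E\|\eta_V\|^2,\qquad\rho=12E\langle\eta_V,\ell\rangle,\qquad3\tau-2\rho=12E\langle\eta_V,\sigma_U\rangle.\tag{5}$$

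By (4), $\sqrt{12}\,\ell$ and $\sqrt{12}\,\sigma_U$ are orthonormal for the inner product $E\langle\cdot,\cdot\rangle$ on random elements of $L^2[0,1]$. Bessel's inequality for $\eta_V$ reads
$$\frac{\rho^2}{12}+\frac{(3\tau-2\rho)^2}{12}\le\frac\xi6,$$
which is (1). ∎

### Asymptotically extremal copulas

Let $n\ge2$ be an integer and $s\in\mathbb R$. For independent uniform $U$ and $Z$, put
$$N=\min\big\{n-1,\ \max\{0,\lfloor nZ-s\ell(U)\rfloor\}\big\}.$$
Let $C_{n,s}$ be the copula of $(U,N+U)$, and let $V$ be the probability integral transform of $N+U$.

**Lemma 2.** *For fixed $s$, as $n\to\infty$, the coefficients of $C_{n,s}$ satisfy*
$$\rho=\frac{1+s}n+O(n^{-2}),\qquad3\tau-2\rho=\frac1n+O(n^{-2}),\qquad\xi=\frac{1+(1+s)^2}{2n^2}+O(n^{-3}).\tag{6}$$
*For $0\le s\le2$ and every $n\ge2$,*
$$\tau=\frac1n+\frac{2s(n-1)}{3n^2},\qquad\xi=\frac{n+(n-1)(s+s^2/2)-s^3/20}{n^3}.\tag{7}$$

*Proof.* For integers $1\le k\le n-1$ with $|s|/2\le k\le n-|s|/2$,
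$$P(N<k\mid U=u)=\frac{k+s\ell(u)}n .\tag{8}$$
Suppose that $k$ and $k+1$ both lie in this range. On the event $\{N=k\}$ we then have
$$V=\frac{k+U}n,\qquad h(x,V)=\frac{k+s\ell(x)+\mathbf 1\{x\le U\}}n,$$
and hence
$$\eta_V=\frac{\sigma_U+(1+s)\ell}{n}.$$

The remaining values of $N$ have total probability $O(1/n)$. For these values, (8) and the monotonicity of $h$ in $v$ show that $V$ and $h(\cdot,V)$ are uniformly within $O(1/n)$ of the same endpoint of $[0,1]$. Thus $\|\eta_V\|=O(1/n)$ there. Now (4) and (5) give (6).

Let $0\le s\le2$. Then (8) holds for all $1\le k\le n-1$, so $N$ is uniform on $\{0,\dots,n-1\}$. Given $N=k$, the variable $U$ has density $1+s_k\ell$, where $s_0=s$, $s_{n-1}=-s$, and $s_k=0$ otherwise.

Two observations with the same value of $N$ are concordant. Given $N=j<k=N'$, the mean of $\operatorname{sgn}(U'-U)$ is $(s_j-s_k)/6$. Since $\sum_{j<k}(s_j-s_k)=2s(n-1)$, the formula for $\tau$ follows.

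Put $w(u)=u(1-u)/2$. Given $U=u$, the atoms of $V$ are $v_k=(k+u+s_kw(u))/n$. Between $v_{k-1}$ and $v_k$, the function $h(u,\cdot)$ equals the right side of (8). Since $1-\xi=6\iint h(1-h)$,
$$1-\xi=\frac6{n^3}\sum_{k=1}^{n-1}\int_0^1(k+s\ell)(n-k-s\ell)\big(1+(s_k-s_{k-1})w\big)\,du .$$
We have $\int\ell=\int w\ell=0$, $\ \int\ell^2=\int w=\frac1{12}$, and $\int w\ell^2=\frac1{240}$. So the sum equals
$$\frac{n^3-n}6-\frac{(n-1)s^2}{12}-2s\Big(\frac{n-1}{12}-\frac{s^2}{240}\Big).$$
This gives the formula for $\xi$. ∎

## 4. The linear inequality

Throughout this section $C$ is SI. Define the antisymmetric function
$$\delta(a,b)=E\operatorname{sgn}\big(Q(b,Z')-Q(a,Z)\big).$$
It compares independent draws from the conditional laws of $V$ given $U=a$ and given $U=b$. We have
$$E[(U'-U)\operatorname{sgn}(V'-V)]=2E[U(2V-1)]=\rho/3.$$
Conditioning on $U$ and $U'$ therefore gives
$$\tau=2\iint_{a<b}\delta(a,b)\,da\,db,\qquad\rho=6\iint_{a<b}(b-a)\,\delta(a,b)\,da\,db.\tag{9}$$

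### A triangle inequality

The next lemma says, after optimizing over $S$ and $T$, that $\sqrt\delta$ satisfies the triangle inequality.

**Lemma 3.** *For almost all $a<b$ we have $\delta(a,b)\ge0$. For almost all $a<b<c$, and all $S,T>0$,*
$$\frac{\delta(a,c)}{S+T}\le\frac{\delta(a,b)}S+\frac{\delta(b,c)}T .$$

*Proof.* Since $P(V=V')=0$, almost every pair $a<b$ satisfies $P(Q(b,Z)=Q(a,Z'))=0$. For such a pair,
$$\delta(a,b)=2P\big(Q(b,Z)>Q(a,Z')\big)-1 .$$
By monotonicity of $Q$, this event occurs almost surely on $\{Z>Z'\}$. Writing $|\cdot|$ for area, we get
$$\delta(a,b)=2|I_{ab}|,\qquad I_{ab}=\{(z,z'):0<z<z'<1,\ Q(b,z)>Q(a,z')\}.\tag{10}$$

Let $\lambda=T/(S+T)$. Given $(z,z')\in I_{ac}$, put $y=z+\lambda(z'-z)$. Since $Q(c,z)>Q(a,z')$, either $Q(c,z)>Q(b,y)$ or $Q(b,y)>Q(a,z')$. That is,
$$(z,y)\in I_{bc}\quad\text{or}\quad(y,z')\in I_{ab}.$$
The linear maps $(z,z')\mapsto(z,y)$ and $(z,z')\mapsto(y,z')$ have determinants $\lambda$ and $1-\lambda$. Therefore
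$$|I_{ac}|\le\frac{|I_{bc}|}\lambda+\frac{|I_{ab}|}{1-\lambda}.$$
Dividing by $S+T$ and using (10) proves the claim. ∎

### The weight

Put $\kappa=K/3=(1+\theta^2)/4$ and $r=1/\theta=\tanh\theta$. Define
$$G(y)=\frac y{1-y^2}+\operatorname{artanh}y,\qquad\varphi(a)=\frac12+\frac{G(r(2a-1))}{2G(r)}\quad(0\le a\le1).$$
We have $G'(y)=2/(1-y^2)^2$. Since $\operatorname{artanh}r=1/r$, we also have $G(r)=1/(r(1-r^2))$.

The function $\varphi$ is smooth and increases from $0$ to $1$. Its derivative is bounded away from zero, and $\varphi(1-a)=1-\varphi(a)$.

**Lemma 4.** *For every $a\in[0,1]$,*
$$D(a):=\int_0^1(\kappa-|a-c|)\,(\varphi(a)-\varphi(c))\,dc=0 .$$
*Moreover, $2\operatorname{Var}\varphi(U)=t_*$.*

*Proof.* With $y=r(2a-1)$,
$$A(a):=\int_0^1(\kappa-|a-c|)\,dc=\frac{1-y^2}{4r^2},\qquad\varphi'(a)=\frac{2r^2(1-r^2)}{(1-y^2)^2}.$$
Thus $A^2\varphi'$ is constant and $A(1)\varphi'(1)=\frac12$. Differentiating $D$ gives
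$$D'(a)=A(a)\varphi'(a)-\int_0^1\operatorname{sgn}(a-c)\,(\varphi(a)-\varphi(c))\,dc,$$
$$D''=A\varphi''+2A'\varphi'=(A^2\varphi')'/A=0 .$$
Since $\int_0^1\varphi=\frac12$, we get $D'(1)=\frac12-\frac12=0$. By symmetry, $D(\frac12)=0$. Hence $D\equiv0$.

For the variance, substitute $y=\tanh t$, so that $G=\sinh t\cosh t+t$. Then
$$\int_0^rG(y)^2\,dy=\Big[\tfrac12(\sinh t\cosh t-t)+t^2\tanh t\Big]_0^\theta=\tfrac12G(r).$$
Consequently $\operatorname{Var}\varphi(U)=1/(8rG(r))=(1-r^2)/8=t_*/2$. ∎

### The certificate

For an antisymmetric function $f$ on $[0,1]^2$, write
$$\partial f(a,b,c)=f(a,b)+f(b,c)+f(c,a).$$
This changes sign when two arguments are exchanged.

**Proposition 5.** *Every SI copula satisfies $\rho\le K\tau$. For every $t\in[0,t_*]$, some SI copula has $\tau=t$ and $\rho=Kt$.*

*Proof.* Consider the antisymmetric functions
$$\Omega(a,b)=(\kappa-|b-a|)\,(\varphi(b)-\varphi(a)),\qquad F(a,b)=\frac{\delta(a,b)}{|\varphi(b)-\varphi(a)|}.$$
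For $a<b<c$, put $S=\varphi(b)-\varphi(a)$ and $T=\varphi(c)-\varphi(b)$. Lemma 3 says that $\partial F(a,b,c)\ge0$ for almost all such triples. Direct expansion gives
$$\partial\Omega(a,b,c)=(c-b)S+(b-a)T>0 .$$
The product $\partial\Omega\cdot\partial F$ is symmetric in its three arguments. It is therefore nonnegative almost everywhere on $[0,1]^3$.

The function $F(a,b)\,\partial\Omega(a,b,c)$ is bounded. Indeed, $\partial\Omega$ is Lipschitz and vanishes when $a=b$, while $|\delta|\le1$ and $\varphi'$ is bounded away from zero. So we may integrate the three terms of $\partial F$ separately.

By Lemma 4, $\int_0^1\partial\Omega(a,b,c)\,dc=\Omega(a,b)$. Cyclic symmetry and (9) now give
$$
\begin{aligned}
0\le\int_{[0,1]^3}\partial\Omega\cdot\partial F
&=3\int_{[0,1]^2}\Omega F\\
&=6\iint_{a<b}(\kappa-(b-a))\,\delta(a,b)\,da\,db=K\tau-\rho .
\end{aligned}\tag{11}
$$

For the equality cases, let $\psi:[0,1]\to[0,1]$ be nondecreasing. Let $B_\psi$ be the copula of $(U,Y)$, where
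$$Y=Z+\mathbf 1\{Z+\psi(U)>1\}.$$
The variable $Y$ has a continuous law and is nondecreasing in $U$ and in $Z$. So $B_\psi$ is SI.

We may compute $\delta$ using $Y$ in place of its probability integral transform. The set $I_{ab}$ in (10) is then the triangle
$$\{1-\psi(b)<z<z'\le1-\psi(a)\}.$$
Hence, for almost all $a<b$,
$$\delta(a,b)=(\psi(b)-\psi(a))^2,\qquad\text{and so}\qquad\tau(B_\psi)=2\operatorname{Var}\psi(U).\tag{12}$$

Take $\psi=\lambda\varphi$ with $0\le\lambda\le1$. Then $F(a,b)=\lambda^2(\varphi(b)-\varphi(a))$, so $\partial F=0$. By (11), $\rho=K\tau$. By (12) and Lemma 4, $\tau=\lambda^2t_*$. ∎

## 5. Proofs of Theorems A, B and D

### Theorem A

Inequality (1) was proved in Section 3, and Cauchy–Schwarz gives the bound involving $\alpha$ and $\beta$. If $\beta\ne0$, choose $s$ with $1+s=\alpha/\beta$. By (6), the ratio of the two sides tends to $1$ along $C_{n,s}$. If $\beta=0$, let first $n\to\infty$ and then $s\to\infty$.

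The choice $(\alpha,\beta)=(2,1)$ gives $9\tau^2\le10\xi$ with optimal constant.

By Lemma 1 and Proposition 5,
$$1-\xi(C)=\rho(C^\sharp)\le K\tau(C^\sharp)\le K(1-|\tau(C)|).$$
The copula $(B_{\lambda\varphi})^\sharp$ attains equality, with $\tau=1-\lambda^2t_*$. Replacing $U$ by $1-U$ preserves $\xi$ and negates $\tau$, which gives the negative values. ∎

### Theorem B

The first bound and its equality cases are Proposition 5. For the second, let $C$ be SI. By Lemma 1 and (2),
$$(1-\tau(C))^2=\tau(C^\sharp)^2\le\tfrac{10}9\xi(C^\sharp)=\tfrac{10}9(1-\rho(C)).$$
The copulas $C_{n,1}^\sharp$ are SI. By Lemma 1 and (7),
$$\frac{1-\rho(C_{n,1}^\sharp)}{(1-\tau(C_{n,1}^\sharp))^2}\le\frac{\xi(C_{n,1})}{\tau(C_{n,1})^2}\longrightarrow\frac9{10}.$$
So the constant $\frac9{10}$ cannot be increased. ∎

### Theorem D

**The boundaries.** For $t\in[0,1]$, let $R(t)$ be the maximum of $\rho$ over SI copulas with $\tau=t$. It exists by compactness. Mixing a copula with $M$ raises $\tau$ continuously to $1$ without lowering $\rho$, so $R$ is nondecreasing. Define
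$$m(t)=1-R(1-t).$$

By Lemma 1, every copula satisfies
$$1-\xi(C)=\rho(C^\sharp)\le R(\tau(C^\sharp))\le R(1-|\tau(C)|).$$
Thus $\xi\ge m(|\tau|)$. Applying $\sharp$ to a maximizer for $R(1-t)$ gives a copula with $(\xi,\tau)=(m(t),t)$. Replacing $U$ by $1-U$ gives $(m(t),-t)$.

For the boundary $\xi=1$, let $V=\lambda-U$ when $U\le\lambda$, and $V=U$ otherwise. Then $\xi=1$ and $\tau=1-2\lambda^2$.

For SI copulas, $\rho\ge\tau$ by [7]. To attain equality, let $V$ be conditionally uniform on $[0,\lambda]$ when $U\le\lambda$, and let $V=U$ otherwise. This SI copula has $\xi=\tau=1-\lambda^2$. Its image under $\sharp$ has $\rho=\tau=\lambda^2$.

**Intermediate values.** Let $C_0$ and $C_1$ both have Kendall's tau equal to $t$. Put $L=\Pi$ in the SI problem, and $L(u,v)=\max\{u+v-1,0\}$ in the unrestricted problem. For $(p,\lambda)\in[0,1]\times[-1,1]$, consider the copula
$$(1-|\lambda|)\big((1-p)C_0+pC_1\big)+\max\{\lambda,0\}\,M+\max\{-\lambda,0\}\,L .$$
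It lies in the relevant class. For fixed $p$, it increases pointwise from $L$ to $M$ as $\lambda$ increases.

The set of parameters at which $\tau=t$ is compact, and its section at each $p$ is a nonempty interval. This set is therefore connected. It contains $(0,0)$ and $(1,0)$. Since $\xi$ and $\rho$ are continuous in the parameters, they take all intermediate values on it. This proves both set identities.

**Assertions 1 and 2.** Theorem A gives $m\ge m_0$ and assertion 1. By (7),
$$\tau(C_{n,1})=\frac5{3n}+O(n^{-2}),\qquad\xi(C_{n,1})=\frac5{2n^2}+O(n^{-3}).$$
For small $t>0$, choose $n$ with $\tau(C_{n+1,1})<t\le\tau(C_{n,1})$. Since $m$ is nondecreasing, $m(t)\le\xi(C_{n,1})=\frac9{10}t^2+O(t^3)$. This is assertion 2.

**Assertion 3.** Put $q=1-1/n$. For $C_{n,s}$ with $0\le s\le2$, formula (7) gives
$$\xi-\tfrac9{10}\tau^2=\frac1{n^2}\Big[\frac1{10}+qs\Big(\Big(\frac12-\frac{2q}5\Big)s-\frac15\Big)-\frac{s^3}{20n}\Big].\tag{13}$$
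We treat three ranges of $t$.

*Range $0<t\le\frac12$.* Choose $n\ge3$ with $\frac1n\le t\le\frac1{n-1}$. Then $\tau(C_{n,s})=t$ for some $s$ with $0\le s\le\frac{3n}{2(n-1)^2}\le\frac98$. Since $q\ge\frac23$, the bracket in (13) is less than $0.18$. So $m(t)-m_0(t)<0.02$.

*Range $\frac12\le t\le\frac56$.* Take $n=2$ and $s=6t-3\in[0,2]$. Then (13) equals $(4-4s+6s^2-s^3)/160$. This is convex on $[0,2]$ and less than $0.035$ at $s=0$ and $s=1.1$. The function $\xi-1+K(1-\tau)$ is also convex in $s$ on $[0,2]$. It is less than $0.035$ at $s=1.1$ and $s=2$. Together these bounds cover the range.

*Range $\frac56\le t\le1$.* For $\psi(a)=\lambda a$, formulas (9) and (12) show that $B_\psi$ has $(\tau,\rho)=\lambda^2(\frac16,\frac3{10})$. Hence $m(t)\le1-\frac95(1-t)$, and
$$m(t)-m_0(t)\le(K-\tfrac95)/6<0.005.\qquad∎$$

### Arbitrary predictors

The bounds limit the concordance of any score built from any collection of predictors. Let $Y$ have a continuous distribution function $F_Y$, put $V=F_Y(Y)$, and let $X$ be a random vector. The Azadkia–Chatterjee coefficient [5] is
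$$\xi(Y\mid X)=6\int_0^1\operatorname{Var}\big(P(V\le v\mid X)\big)\,dv.$$

**Corollary 6.** *For a measurable real function $f$, let $\tau_f=E[\operatorname{sgn}(f(X')-f(X))\operatorname{sgn}(Y'-Y)]$. Then*
$$|\tau_f|\le\min\Big\{\tfrac13\sqrt{10\,\xi(Y\mid X)},\ \ 1-\frac{1-\xi(Y\mid X)}K\Big\}.$$

*Proof.* Let $U$ be the uniform rank of $f(X)$, with ties broken by an independent uniform variable. Then $(U,V)$ has Kendall's tau $\tau_f$. Also
$$P(V\le v\mid U)=E[P(V\le v\mid X)\mid U].$$
By Jensen's inequality, the copula of $(U,V)$ has $\xi\le\xi(Y\mid X)$. Now apply (2). ∎

## 6. The last Hutchinson–Lai inequality

### Proof of Theorem C

Divide $[0,1]$ into four consecutive intervals $J_1,\dots,J_4$ of lengths $\frac9{20},\frac1{20},\frac1{20},\frac9{20}$. Spread mass $p_{ij}$ uniformly over $J_i\times J_j$, where
$$(p_{ij})=\frac1{180}\begin{pmatrix}72&8&1&0\\8&0&0&1\\1&0&0&8\\0&1&8&72\end{pmatrix}.$$
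The row and column sums equal the interval lengths, and the matrix is symmetric. So this defines an absolutely continuous exchangeable copula.

For $u\in J_i$, the function $h(u,\cdot)$ is piecewise linear. Its values at the interior grid points are:

| | $v=9/20$ | $v=1/2$ | $v=11/20$ |
|---|---|---|---|
| $u\in J_1$ | $8/9$ | $80/81$ | $1$ |
| $u\in J_2$ | $8/9$ | $8/9$ | $8/9$ |
| $u\in J_3$ | $1/9$ | $1/9$ | $1/9$ |
| $u\in J_4$ | $0$ | $1/81$ | $1/9$ |

Each column is nonincreasing, so the copula is SI. By symmetry it is mutually SI.

The interval midpoints, minus $\frac12$, are $(-11,-1,1,11)/40$. Hence
$$\rho=12\cdot\frac{2\cdot72\cdot121+4\cdot8\cdot11-4\cdot11}{180\cdot1600}=\frac{4433}{6000}.$$

Pairs of observations in the same row or column of the grid contribute zero to $\tau$. Among the remaining unordered pairs of cells, the products of the integer entries sum to
$$72\cdot90+2\cdot8\cdot89+2\cdot81=8066$$
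over concordant pairs, and to $2\cdot8\cdot9+2\cdot10=164$ over discordant pairs. Thus
$$\tau=\frac{2(8066-164)}{180^2}=\frac{439}{900}.$$

Therefore
$$\rho-\tau=\frac{4519}{18000}>\frac14\ge\tau-\tau^2,$$
so $\rho>2\tau-\tau^2$. ∎

### A hypothesis under which the conjectured upper bounds hold

Stochastic monotonicity gives the triangle inequality for $\sqrt\delta$. Both upper bounds in (HL) follow if $\delta$ itself satisfies the triangle inequality. Total positivity of order three ensures this.

**Proposition 7.** *Let $C$ be SI, with a density $p$ such that $\det[p(u_i,v_j)]_{i,j=1}^3\ge0$ whenever $u_1<u_2<u_3$ and $v_1<v_2<v_3$. Then $\rho\le\min\{\frac32\tau,\ 2\tau-\tau^2\}$.*

*Proof.* For distinct $v_1,v_2,v_3$, the sum
$$\operatorname{sgn}(v_2-v_1)+\operatorname{sgn}(v_3-v_2)+\operatorname{sgn}(v_1-v_3)$$
is the sign of the permutation that sorts them. Hence, for almost all $u_1<u_2<u_3$,
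$$\partial\delta(u_1,u_2,u_3)=\int_{v_1<v_2<v_3}\det[p(u_i,v_j)]\,dv\ \ge0 .$$
By (9), the integral of $\partial\delta$ over increasing triples equals $\tau/2-\rho/3$. This proves $\rho\le\frac32\tau$.

Put $H(x)=\int_0^{1-x}(1-\delta(a,a+x))\,da\ge0$. By (9),
$$1-\tau=2\int_0^1H(x)\,dx,\qquad1-\rho=6\int_0^1xH(x)\,dx.$$
Let $J(x)=1-H(x)=x+\int_0^{1-x}\delta(a,a+x)\,da$. Since $\delta\ge0$ and $\partial\delta\ge0$ on increasing arguments, $J(x+y)\le J(x)+J(y)$ for almost all $x,y\ge0$ with $x+y\le1$.

For $\lambda\in[0,1]$, integrating this inequality over $x+y\le\lambda$ gives $\int_0^\lambda(2\lambda-3x)J(x)\,dx\ge0$. Consequently
$$\lambda(1-\tau)-\frac{1-\rho}2=\int_0^1(2\lambda-3x)H(x)\,dx\le\int_0^\lambda(2\lambda-3x)H(x)\,dx\le\frac{\lambda^2}2 .$$
Taking $\lambda=1-\tau$ yields $(1-\tau)^2\le1-\rho$. ∎
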